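# Dimension-Free Quasi-Monte Carlo Rates for Asian Options

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study randomly shifted lattice rules for arithmetic Asian call and digital options with $d$ monitoring dates, sampled by the Brownian bridge. After the terminal Brownian value is preintegrated, an $n$ point rule with a random generating vector has error $O(n^{-1+\epsilon})$, with a constant that does not depend on $d$. No generating vector gives a root mean squared error of smaller order than $1/n$. Without preintegration, once $d$ exceeds a multiple of $\log n$, nearly every generating vector is within a power of $\log n$ of the Monte Carlo rate or worse.

## 1. Introduction

The arithmetic Asian option has been a standard test problem for quasi-Monte Carlo (QMC) since the 1990s [1, 8]. With a Brownian bridge construction [4, 19], QMC often beats Monte Carlo by a wide margin even when the number $d$ of dates is large. The theory of weighted spaces [5, 20, 21] gives error rates that are uniform in $d$, provided that:

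1. the integrand has mixed first derivatives,
2. suitable norms of those derivatives can be summed over all subsets of variables, uniformly in $d$, and
3. the singularities of the Gaussian quantile function are under control.

Option payoffs have kinks or jumps, so they fail the first condition. Griebel, Kuo and Sloan [10, 11] showed that their ANOVA terms can still be smooth. Griewank, Kuo, Leövey and Sloan [12] obtained a smooth integrand by preintegration, that is, by integrating out one variable in advance. Liu and Owen [18] studied how to choose that variable. He [13] and Gilbert, Kuo and Sloan [6] proved $O(n^{-1+\epsilon})$ rates after preintegration. The closest work is by Gilbert, Kuo, Sloan and Srikumar [7], who construct lattice rules with that rate for the Asian option itself.

Those rates are for fixed $d$. As far as we know, it has remained open whether any QMC rule for this option improves on the exponent $1/2$ uniformly in $d$. The distinction matters, because a fixed-$d$ rate need not apply until $n$ is exponential in $d$.

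Our starting point is an observation of Hoyt and Owen [16] about Gaussian ridge functions. The step function $1\{\theta^{\mathsf T}\boldsymbol x>t\}$ can have mean dimension of order $\sqrt d$. Preintegrating a variable whose coefficient $\theta_\ell$ stays away from zero gives a Lipschitz ridge function of bounded mean dimension. Its sensitivity to variable $j$ is governed by $\theta_j/\theta_\ell$. The Asian average is not a ridge function, but it has a tangent ridge function at each point where it equals the strike. We show that the coefficient ratios of that tangent function control mixed derivatives of every order. The preintegrated coefficient is random and can be nearly zero, and much of the work lies in handling that.

The main result is that preintegration gives the rate $n^{-1+\epsilon}$ uniformly in $d$, for both the call and the digital option. The exponent $1$ is the best possible for lattice rules. Without preintegration, typical lattice rules have no uniform exponent better than $1/2$.

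Several tools are borrowed. Disjoint supports of basis functions were exploited for lognormal diffusion problems in [2, 15]. Averaging over generating vectors is classical [5], and taking medians over random generating vectors is due to Goda and L'Ecuyer [9].

Section 2 sets up the option, the bridge and the lattice rules. Section 3 proves that the mixed derivatives of the preintegrated payoff are summable. Section 4 derives the error rate and a matching lower bound. Section 5 treats the payoff without preintegration. Section 6 discusses the scope of the results, and Section 7 holds the longer proofs.

## 2. Background and notation

The standard normal density and distribution function are $\varphi$ and $\Phi$. For a set $u$ of indices, $\partial_u$ differentiates once in each variable of $u$. Positive constants $c$ and $C$ may change from line to line. They may depend on the option parameters $S_0,a,\sigma,K$ and on fixed quantities such as $p,\alpha,M$. They never depend on $d$ or $n$.

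### Asian options

Let $W$ be standard Brownian motion and $S(t)=S_0e^{at+\sigma W(t)}$, with $S_0,\sigma>0$ and $a\in\mathbb R$. The dates are $t_k=k/d$ for $k=1,\dots,d$, where $d\ge2$. Other maturities follow by rescaling, and we omit the discount factor. The average price is
$$A=\frac1d\sum_{k=1}^dS(t_k)=\int e^{\sigma W(t)}\,m(\mathrm dt),$$
where $m$ puts mass $S_0e^{at_k}/d$ at $t_k$. In particular $m([0,s])\le Cs$.

For a strike $K>0$, the payoff is $h(A)$, where
$$h(s)=1\{s>K\}\quad\text{(digital)}\qquad\text{or}\qquad h(s)=(s-K)_+\quad\text{(call)}.$$
We want $\mu=\mathbb E\,h(A)$. Every result below covers both payoffs.

### The Brownian bridge

The interval $[0,1]$ has level $0$. An interval of level $\ell$ that contains at least two grid cells is split at its middle date, rounding down, into two intervals of level $\ell+1$. If these have lengths $l_1$ and $l_2$, the split interval carries a hat function. That function is piecewise linear, vanishes outside the interval, and has peak $(l_1l_2/(l_1+l_2))^{1/2}$ at the splitting date.

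This gives $d-1$ hats $\psi_j$, with $\psi_1$ at level $0$. At the dates,
$$W(t)=xt+B(t),\qquad B(t)=\sum_{j=1}^{d-1}y_j\psi_j(t),$$
for independent standard normal $x,y_1,\dots,y_{d-1}$ [8]. We write $A=A(x,\boldsymbol y)$ and $f(x,\boldsymbol y)=h(A(x,\boldsymbol y))$.

Let $\mathcal L_\ell$ index the hats of level $\ell$. An interval of level $\ell$ has $\lfloor d2^{-\ell}\rfloor$ or $\lceil d2^{-\ell}\rceil$ cells. If it is split, its length therefore lies in $[2^{-\ell-1},2^{-\ell+1}]$, and each part has at least a third of that length. Three properties follow.

- **(B1)** $|\mathcal L_\ell|\le2^\ell$, with equality if $d\ge2^{\ell+1}$. At any $t$, at most one hat of level $\ell$ is nonzero, and its value is at most $2^{-\ell/2}$.
- **(B2)** If $\psi_j$ is the $i$'th hat of level $\ell$ from the left, then $i\,\psi_j(t)\le4\cdot2^{\ell/2}t$.
- **(B3)** $c2^{-3\ell/2}\le\int\psi_j\,\mathrm dm\le C2^{-3\ell/2}$ for $j\in\mathcal L_\ell$.

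For $i=1$, (B2) is a bound on the slope. For $i\ge2$, it holds because $t\ge i2^{-\ell-2}$ on the support.

The levels from $\ell$ onward contribute at most
$$U_\ell=\sum_{\ell'\ge\ell}2^{-\ell'/2}\max_{j\in\mathcal L_{\ell'}}|y_j|$$
to $|B(t)|$. Suppose that the $y_j$ are independent centered normals with standard deviations at most $\tau$. Each maximum is then a $\tau$-Lipschitz function of standard normals, with mean at most $\tau(2\log2^{\ell'+1})^{1/2}$. A $\tau$-Lipschitz function $X$ of standard normals satisfies $\mathbb Ee^{\lambda X}\le\exp(\lambda\mathbb EX+\lambda^2\tau^2/2)$ [3, Theorem 5.5]. Hence for $\lambda\ge0$,
$$\mathbb E\,e^{\lambda U_\ell}\le\exp\bigl(C\tau\lambda2^{-\ell/2}\sqrt{\ell+1}+\tau^2\lambda^22^{-\ell}\bigr).\tag{2.1}$$
Using this, we fix $R_0$ so that, for standard normal $\boldsymbol y$, $\Pr(U_0\le R_0)\ge1/2$ for every $d$.

### Lattice rules

For a square integrable function $g$ of $s$ standard normals, let $\tilde g=g\circ\Phi^{-1}$, with $\Phi^{-1}$ applied to each coordinate. We extend $\tilde g$ periodically from $(0,1)^s$ and write $\hat g(\boldsymbol k)$ for its Fourier coefficients.

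Let $n$ be prime and $\boldsymbol z\in\{0,\dots,n-1\}^s$. With $\boldsymbol\Delta$ uniform on $(0,1)^s$, the randomly shifted lattice rule is
$$\hat\mu(g)=\frac1n\sum_{i=0}^{n-1}\tilde g(i\boldsymbol z/n+\boldsymbol\Delta).$$
It is unbiased, and its variance for fixed $\boldsymbol z$ is [17]
$$V(g,\boldsymbol z)=\sum_{\boldsymbol k\ne0,\ \boldsymbol k\cdot\boldsymbol z\equiv0\ (\mathrm{mod}\ n)}|\hat g(\boldsymbol k)|^2.\tag{2.2}$$
A *random generating vector* is one drawn uniformly from $\{0,\dots,n-1\}^s$, independently of $\boldsymbol\Delta$.

## 3. Preintegration

As $x$ increases, $A(x,\boldsymbol y)$ increases from $0$ to $\infty$. So there is a unique root $\xi=\xi(\boldsymbol y)$ of $A(\xi,\boldsymbol y)=K$, and it is smooth in $\boldsymbol y$. The preintegrated payoff is
$$\bar f(\boldsymbol y)=\int\varphi(x)f(x,\boldsymbol y)\,\mathrm dx.$$
It equals $\Phi(-\xi)$ for the digital, and
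$$\int e^{\sigma B(t)+\sigma^2t^2/2}\Phi(\sigma t-\xi)\,m(\mathrm dt)-K\Phi(-\xi)$$
for the call. Evaluating it requires solving one scalar equation.

We have $A\le Ce^{\sigma U_0}/|x|$ for $x<0$ and $A\ge ce^{\sigma x/2-\sigma U_0}$ for $x>0$. A bound on $U_0$ therefore gives a bound on $|\xi|$ that does not depend on $d$.

### 3.1. The tangent ridge function

Define a probability measure on the dates, and its mean, by
$$\rho(\mathrm dt)=K^{-1}e^{\sigma(\xi t+B(t))}m(\mathrm dt),\qquad\delta=\int t\,\rho(\mathrm dt).$$
Write $\rho(\psi)$ for $\int\psi\,\mathrm d\rho$. At $(\xi,\boldsymbol y)$, the gradient of $A$ is
$$\sigma K\bigl(\delta,\rho(\psi_1),\dots,\rho(\psi_{d-1})\bigr).$$
These are the coefficients of the tangent ridge function. For the digital, $\partial_j\bar f=\varphi(\xi)\rho(\psi_j)/\delta$, which has the same form as the derivative of the preintegrated step function in [16].

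Similar ratios bound all mixed derivatives. For a nonempty set $b$ of indices, put
$$\psi_b=\prod_{j\in b}\psi_j,\qquad A_b(x)=\int\psi_b(t)e^{\sigma(xt+B(t))}m(\mathrm dt).$$

**Lemma 3.1.** *For every nonempty $u$,*
$$|\partial_u\bar f|\le C\sigma^{|u|}\biggl(e^{-\xi^2/4}\sum_{\pi}7^{|\pi|}\,|\pi|!\prod_{b\in\pi}\frac{\rho(\psi_b)}{\delta}+\int\varphi(x)A_u(x)\,\mathrm dx\biggr),$$
*where $\pi$ runs over the partitions of $u$ and $|\pi|$ is the number of blocks.*

The proof is in Section 7.1.

The only deterministic lower bound on $\delta$ is $1/d$. However, a small $\delta$ forces $\rho$ toward $t=0$, where the hats are small too. The next lemma measures that effect. Let $\mathcal F_r$ be the set of unordered families of $r$ disjoint nonempty subsets of $\{1,\dots,d-1\}$.

**Lemma 3.2.** *Let $M\ge1$. There is a constant $C$ such that, for every probability measure $\rho$ on the dates with mean $\delta$ and every $r\ge1$,*
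$$\sum_{\pi\in\mathcal F_r}\prod_{b\in\pi}M^{|b|}\rho(\psi_b)\le\frac{C^r\delta^{r/2}}{(r!)^{3/2}}.$$

The proof is in Section 7.2.

### 3.2. Summable derivatives

For $0<\alpha<1$, define
$$\gamma_u=\mathbb E\Bigl(|\partial_u\bar f(\boldsymbol y)|\prod_{j\in u}e^{\alpha y_j^2/2}\Bigr).$$
The exponential factors account for the singularities of $\Phi^{-1}$.

**Theorem 3.3.** *For $0<\alpha<1$ and $M\ge1$, there is a constant $C$ such that, for all $d$,*
$$\sum_{u\ne\varnothing}M^{|u|}\gamma_u\le C.$$

The proof is in Section 7.3. The two lemmas lead to a series with terms like $C^r\,\mathbb E(\delta^{-r/2})/\sqrt{r!}$. Such a series converges for every $C$ only if $1/\delta$ has lighter than exponential tails. The extra decay comes from the equation $A=K$: if half of $\rho$ lies in a short initial interval, then the price must be high there.

**Corollary 3.4.** *Let $0<\alpha<1$, and let $\boldsymbol k\ne0$ have support $u$. Then*
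$$|\hat{\bar f}(\boldsymbol k)|\le(2\pi)^{|u|/2}\gamma_u\prod_{j\in u}|k_j|^{-\alpha}.\tag{3.1}$$

*Proof.* For an integer $k\ne0$, let
$$J_k(y)=\int_{-\infty}^ye^{-2\pi\mathrm ik\Phi(s)}\varphi(s)\,\mathrm ds=\frac{1-e^{-2\pi\mathrm ik\Phi(y)}}{2\pi\mathrm ik}.$$
Then
$$|J_k(y)|\le\min\bigl(|k|^{-1},\Phi(-|y|)\bigr)\le|k|^{-\alpha}e^{-(1-\alpha)y^2/2}=\sqrt{2\pi}\,|k|^{-\alpha}e^{\alpha y^2/2}\varphi(y).$$
Integrate by parts in each $y_j$ with $j\in u$ to get
$$\hat{\bar f}(\boldsymbol k)=(-1)^{|u|}\int\partial_u\bar f(\boldsymbol y)\prod_{j\in u}J_{k_j}(y_j)\prod_{j\notin u}\varphi(y_j)\,\mathrm d\boldsymbol y.\tag{3.2}$$
There are no boundary terms. Indeed, for fixed $d$, Lemma 3.1 and $\delta\ge1/d$ show that $\bar f$ and its mixed derivatives grow at most exponentially. The bound on $J_k$ now gives (3.1). ∎

## 4. Error rates

**Theorem 4.1.** *Let $1<p\le2$. There is a constant $C$ such that, for every $d\ge2$ and every prime $n$, a random generating vector satisfies*
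$$\mathbb E\,|\hat\mu(\bar f)-\mu|^p\le\mathbb E\bigl(V(\bar f,\boldsymbol z)^{p/2}\bigr)\le\frac Cn.$$

*Proof.* The first inequality is Jensen's. For the second, choose $\alpha<1$ with $\alpha p>1$. Since $p/2\le1$, equation (2.2) gives
$$V(\bar f,\boldsymbol z)^{p/2}\le\sum_{\boldsymbol k\ne0}|\hat{\bar f}(\boldsymbol k)|^p\,1\{\boldsymbol k\cdot\boldsymbol z\equiv0\}.$$
The indicator has mean $1/n$, unless $n$ divides every component of $\boldsymbol k$.

Put $M=2\zeta(\alpha p)(2\pi)^{p/2}$, where $\zeta$ is the Riemann zeta function. By (3.1), the sum of $|\hat{\bar f}(\boldsymbol k)|^p$ over all $\boldsymbol k$ with support $u$ is at most $M^{|u|}\gamma_u^p$. The sum over those divisible by $n$ is at most $n^{-\alpha p|u|}M^{|u|}\gamma_u^p$, and $n^{-\alpha p|u|}\le1/n$. Therefore
$$\mathbb E\,V^{p/2}\le\frac2n\sum_{u\ne\varnothing}M^{|u|}\gamma_u^p\le\frac2n\Bigl(\sum_{u\ne\varnothing}M^{|u|}\gamma_u\Bigr)^p.$$
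Theorem 3.3 bounds the last sum. ∎

Taking $p$ near $1$ gives the claimed rate, and no search for a good generating vector is needed.

**Corollary 4.2.** *For each $\epsilon\in(0,1/2]$ there is a constant $C$ such that the following hold for all $d$ and all primes $n$.*

1. *For $0<\eta<1$, all but a fraction $\eta$ of the generating vectors have root mean squared error at most $C(\eta n)^{-1+\epsilon}$.*
2. *For odd $N$, the median of $N$ independent estimates, each with its own random $\boldsymbol z$ and $\boldsymbol\Delta$, is within $Cn^{-1+\epsilon}$ of $\mu$ with probability at least $1-e^{-N/8}$.*

*Proof.* Take $p=1/(1-\epsilon)$. Markov's inequality gives the first claim. It also shows that one estimate misses by more than $Cn^{-1+\epsilon}$ with probability at most $1/4$. Hoeffding's inequality then gives the second claim. ∎

### 4.1. Digital nets

Theorem 4.1 also holds for base $2$ digital nets with a random digital shift, when the generating matrices have independent uniform bits in infinitely many rows. The variance is then the sum of squared Walsh coefficients over the nonzero indices in the dual net. Each such index is in the dual net with probability $1/n$.

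For $k\ge1$, the integral of the $k$'th Walsh function over $[0,v]$ has modulus at most $\min(v,1-v,1/k)$. That is the only property of $J_k$ used to prove (3.1). So (3.1) holds for Walsh coefficients, and the proof of Theorem 4.1 applies.

### 4.2. A lower bound

**Theorem 4.3.** *For every $d\ge2$, every prime $n$ and every $\boldsymbol z$, we have $V(\bar f,\boldsymbol z)\ge c/n^2$.*

*Proof.* The vector $\boldsymbol k=(n,0,\dots,0)$ always appears in (2.2). Let $G(y_1)=\mathbb E(\partial_1\bar f\mid y_1)$. By (3.2),
$$|\operatorname{Im}\hat{\bar f}(\boldsymbol k)|=\frac1{2\pi n}\Bigl|\int G(y)\bigl(1-\cos(2\pi n\Phi(y))\bigr)\mathrm dy\Bigr|.$$

The derivative $\partial_1\bar f$ is $\varphi(\xi)\rho(\psi_1)/\delta$ for the digital and $\sigma\int_\xi^\infty\varphi A_{\{1\}}\,\mathrm dx$ for the call. Both are nonnegative. When $|y_1|\le1$ and $U_1\le R_0$, both $B$ and $\xi$ are bounded, and (B3) shows that $\partial_1\bar f\ge c$. Hence $G\ge c\varphi$ on $[-1,1]$.

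The integral is therefore at least $c(0.68-1/(\pi n))$, which is at least $c/2$. ∎

## 5. Kinks and jumps without preintegration

For fixed $d$, randomized QMC beats Monte Carlo even for discontinuous integrands, by a power of $n$ that shrinks as $d$ grows [14]. One might hope that the rapid decay of the bridge coefficients would keep that power away from zero. For typical lattice rules it does not. Let $q=1$ for the digital and $q=2$ for the call.

**Theorem 5.1.** *There are constants $c,C,n_0$ with the following property. If $n\ge n_0$ is prime and $d\ge C\log n$, then*
$$V(f,\boldsymbol z)\ge\frac{c}{n(\log n)^{3q}}$$
*for all but a fraction $1/n$ of the vectors $\boldsymbol z\in\{0,\dots,n-1\}^d$.*

The proof is in Section 7.4. It uses one level of the bridge with about $\log n$ hats. Given the other variables, $A$ is additive in the variables of that level, so $e^{\mathrm i\omega A}$ is a product. For a suitable $\omega$, the Fourier coefficients of this product are spread very thinly. The kink or jump keeps $f$ correlated with it.

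## 6. Conclusions

For Asian options sampled by the Brownian bridge, preintegration changes the dimension-free exponent of typical lattice rules from at most $1/2$ to $1$. The coefficient ratios that Hoyt and Owen used to bound mean dimension turn out to control the whole Fourier expansion. By linearity, the upper bounds extend to spreads and other finite combinations of calls and digitals.

The proofs rely on the local supports of the hats, so they do not cover the principal components construction. They also do not cover Sobol' points with fixed direction numbers. Theorem 5.1 concerns nearly all generating vectors and leaves room for specially structured ones. The constants are large, and we make no claim about the sample size at which the rates become visible.

## References

[1] P. Acworth, M. Broadie and P. Glasserman, A comparison of some Monte Carlo and quasi Monte Carlo techniques for option pricing, in *Monte Carlo and Quasi-Monte Carlo Methods 1996*, Springer, 1998.

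[2] M. Bachmayr, A. Cohen, R. DeVore and G. Migliorati, Sparse polynomial approximation of parametric elliptic PDEs. Part II: lognormal coefficients, *ESAIM Math. Model. Numer. Anal.* 51 (2017).

[3] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.

[4] R. E. Caflisch, W. Morokoff and A. B. Owen, Valuation of mortgage backed securities using Brownian bridges to reduce effective dimension, *J. Comput. Finance* 1 (1997).

[5] J. Dick, F. Y. Kuo and I. H. Sloan, High-dimensional integration: the quasi-Monte Carlo way, *Acta Numer.* 22 (2013).

[6] A. D. Gilbert, F. Y. Kuo and I. H. Sloan, Analysis of preintegration followed by quasi-Monte Carlo integration for distribution functions and densities, *SIAM J. Numer. Anal.* 61 (2023).

[7] A. D. Gilbert, F. Y. Kuo, I. H. Sloan and A. Srikumar, Theory and construction of quasi-Monte Carlo rules for option pricing and density estimation, arXiv preprint, 2022.

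[8] P. Glasserman, *Monte Carlo Methods in Financial Engineering*, Springer, 2004.

[9] T. Goda and P. L'Ecuyer, Construction-free median quasi-Monte Carlo rules for function spaces with unspecified smoothness and general weights, *SIAM J. Sci. Comput.* 44 (2022).

[10] M. Griebel, F. Y. Kuo and I. H. Sloan, The smoothing effect of integration in $\mathbb R^d$ and the ANOVA decomposition, *Math. Comp.* 82 (2013).

[11] M. Griebel, F. Y. Kuo and I. H. Sloan, The ANOVA decomposition of a non-smooth function of infinitely many variables can have every term smooth, *Math. Comp.* 86 (2017).

[12] A. Griewank, F. Y. Kuo, H. Leövey and I. H. Sloan, High dimensional integration of kinks and jumps: smoothing by preintegration, *J. Comput. Appl. Math.* 344 (2018).

[13] Z. He, On the error rate of conditional quasi-Monte Carlo for discontinuous functions, *SIAM J. Numer. Anal.* 57 (2019).

[14] Z. He and X. Wang, On the convergence rate of randomized quasi-Monte Carlo for discontinuous functions, *SIAM J. Numer. Anal.* 53 (2015).

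[15] L. Herrmann and C. Schwab, QMC integration for lognormal-parametric, elliptic PDEs: local supports and product weights, *Numer. Math.* 141 (2019).

[16] C. R. Hoyt and A. B. Owen, Mean dimension of ridge functions, arXiv:1907.01942, 2019.

[17] P. L'Ecuyer and C. Lemieux, Variance reduction via lattice rules, *Management Sci.* 46 (2000).

[18] S. Liu and A. B. Owen, Preintegration via active subspace, *SIAM J. Numer. Anal.* 61 (2023).

[19] B. Moskowitz and R. E. Caflisch, Smoothness and dimension reduction in quasi-Monte Carlo methods, *Math. Comput. Modelling* 23 (1996).

[20] J. A. Nichols and F. Y. Kuo, Fast CBC construction of randomly shifted lattice rules achieving $O(n^{-1+\delta})$ convergence for unbounded integrands over $\mathbb R^s$ in weighted spaces with POD weights, *J. Complexity* 30 (2014).

[21] I. H. Sloan and H. Woźniakowski, When are quasi-Monte Carlo algorithms efficient for high dimensional integrals?, *J. Complexity* 14 (1998).

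## 7. Appendix

### 7.1. Mixed derivatives

*Proof of Lemma 3.1.* The function $\bar f$ depends smoothly on $\boldsymbol y$ through the positive vector $(e^{\sigma B(t_k)})_k$, and $\partial_be^{\sigma B}=\sigma^{|b|}\psi_be^{\sigma B}$. Faà di Bruno's formula gives $\partial_u\bar f=\sigma^{|u|}\sum_\pi D_\pi$, where for $\pi=\{b_1,\dots,b_r\}$,
$$D_\pi=\frac{\partial^r}{\partial s_1\cdots\partial s_r}\bigg|_{\boldsymbol s=0}\int\varphi(x)\,h\Bigl(A(x)+\sum_{i=1}^rs_iA_{b_i}(x)\Bigr)\mathrm dx.$$
We suppress the argument $\boldsymbol y$.

Let $g=A-K$, which is an entire function of $x$. We have $|e^w-1-w|\le|w|/2$ for $|w|\le1/2$. Since $0<t\le1$, it follows that for $|x-\xi|\le1/(2\sigma)$,
$$|g(x)|=K\Bigl|\int(e^{\sigma(x-\xi)t}-1)\,\rho(\mathrm dt)\Bigr|\ge\tfrac12K\sigma|x-\xi|\,\delta.$$
So $\xi$ is the only zero of $g$ in this disc, and it is simple. On the boundary circle $\Gamma$,
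$$\Bigl|\frac{A_b}{g}\Bigr|\le4e^{1/2}\frac{\rho(\psi_b)}\delta\le7\frac{\rho(\psi_b)}{\delta},\qquad|g|\le3K,\qquad|\varphi|\le Ce^{-\xi^2/4}.\tag{7.1}$$

For small real $\boldsymbol s$, the function $g+\sum_is_iA_{b_i}$ is increasing on $\mathbb R$. Its real root $\xi(\boldsymbol s)$ is its only zero inside $\Gamma$, by Rouché's theorem. Let $P$ be entire and let $L=\log(1+\sum_is_iA_{b_i}/g)$ on $\Gamma$. The residue theorem and an integration by parts give
$$P(\xi)-P(\xi(\boldsymbol s))=-\frac1{2\pi\mathrm i}\oint_\Gamma P\,\mathrm dL=\frac1{2\pi\mathrm i}\oint_\Gamma P'L\,\mathrm dx.\tag{7.2}$$

For the digital, the integral in $D_\pi$ is $\int_{\xi(\boldsymbol s)}^\infty\varphi$. Taking $P'=\varphi$ in (7.2) gives
$$D_\pi=\frac{(-1)^{r-1}(r-1)!}{2\pi\mathrm i}\oint_\Gamma\varphi\prod_{i=1}^r\frac{A_{b_i}}g\,\mathrm dx.$$

For the call, the derivative with respect to $s_1$ is $\int_{\xi(\boldsymbol s)}^\infty\varphi A_{b_1}$. If $r=1$, this is at most $\int\varphi A_u$ at $\boldsymbol s=0$. If $r\ge2$, taking $P'=\varphi A_{b_1}$ in (7.2) gives
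$$D_\pi=\frac{(-1)^{r}(r-2)!}{2\pi\mathrm i}\oint_\Gamma\varphi\,g\prod_{i=1}^r\frac{A_{b_i}}g\,\mathrm dx.$$
Bounding the contour integrals by (7.1) proves the lemma. ∎

### 7.2. Sums over hats

*Proof of Lemma 3.2.* Put $a_j=\rho(\psi_j)$. If $\psi_b$ is not identically zero, then by (B1) the elements of $b$ have distinct levels. Let $j(b)$ be the one with the highest level. Again by (B1),
$$\sum_{b:\,j(b)=j}M^{|b|}\psi_b(t)\le M\psi_j(t)\prod_{i}(1+M\psi_i(t))\le Me^{4M}\psi_j(t).$$
Disjoint blocks have distinct $j(b)$. The sum in the lemma is therefore at most $(Me^{4M})^re_r(\boldsymbol a)$, where $e_r$ is the $r$'th elementary symmetric polynomial.

Fix $\lambda>0$, and let $N_\ell$ count the $j\in\mathcal L_\ell$ with $a_j>\lambda$. Integrating (B1) against $\rho$ gives $\lambda N_\ell\le2^{-\ell/2}$. At most one hat of a level is nonzero at any $t$, so (B2) can be summed over the level. Integrating that sum gives $\lambda N_\ell^2/2\le4\cdot2^{\ell/2}\delta$. Thus
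$$N_\ell\le\min\Bigl((8\delta/\lambda)^{1/2}2^{\ell/4},\ \lambda^{-1}2^{-\ell/2}\Bigr).$$
One bound increases geometrically in $\ell$ and the other decreases geometrically. They cross at the value $(8\delta/\lambda^2)^{1/3}$, so $\sum_\ell N_\ell\le C\delta^{1/3}\lambda^{-2/3}$. It follows that the $N$'th largest $a_j$ is at most $C\delta^{1/2}N^{-3/2}$.

Finally, for any $s>0$,
$$e_r\bigl((N^{-3/2})_{N\ge1}\bigr)\le s^{-r}\prod_{N\ge1}(1+sN^{-3/2})\le s^{-r}\exp\int_0^\infty\log(1+sv^{-3/2})\,\mathrm dv=s^{-r}e^{Cs^{2/3}}.$$
The choice $s=r^{3/2}$ bounds this by $C^r(r!)^{-3/2}$. ∎

### 7.3. Summability

*Proof of Theorem 3.3.* Let $\tau=(1-\alpha)^{-1/2}$ and $M'=\max(1,M\sigma\tau)$. For standard normal $y$,
$$\mathbb E\bigl(e^{\alpha y^2/2}G(y)\bigr)=\tau\,\mathbb E\,G(\tau y).\tag{7.3}$$
So each weight in $\gamma_u$ contributes a factor $\tau$ and raises one standard deviation to $\tau$. The variance of $W(t)$ stays below $\tau^2$. The last term of Lemma 3.1 therefore contributes at most
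$$Ce^{\sigma^2\tau^2/2}\int\prod_j(1+M'\psi_j)\,\mathrm dm\le C$$
to $\sum_uM^{|u|}\gamma_u$.

It remains to bound $\sum_{r\ge1}7^rr!\,T_r$, where
$$T_r=\sum_{\pi\in\mathcal F_r}(M\sigma)^{|u|}\,\mathbb E\biggl(e^{-\xi^2/4}\prod_{b\in\pi}\frac{\rho(\psi_b)}\delta\prod_{j\in u}e^{\alpha y_j^2/2}\biggr)$$
and $u$ is the union of the blocks of $\pi$. The weights depend on $\pi$, so Lemma 3.2 cannot yet be applied inside the expectation. In what follows, constants do not depend on $r$.

**Step 1: removing the fine levels from $\rho$.** Let $\ell=\lceil\log_2r\rceil$. Call the levels below $\ell$ coarse and the others fine. There are fewer than $2r$ coarse variables. Let $B'$ be their contribution to $B$. For an integer $x$, define
$$Z_x=\int e^{\sigma(xt+B'(t))}m(\mathrm dt),\qquad\rho_x(\mathrm dt)=Z_x^{-1}e^{\sigma(xt+B'(t))}m(\mathrm dt),$$
and let $\delta_x$ be the mean of $\rho_x$. These depend only on the coarse variables.

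If $x$ is an integer nearest to $\xi$, then the paths $\xi t+B$ and $xt+B'$ differ by at most $1/2+U_\ell$. Hence
$$\frac{\rho(\psi_b)}\delta\le e^{\sigma(1+2U_\ell)}\frac{\rho_x(\psi_b)}{\delta_x},\qquad e^{-\xi^2/4}\le Ce^{-x^2/5}.$$
The equation $A(\xi,\boldsymbol y)=K$ also gives $Z_x\ge Ke^{-\sigma(1/2+U_\ell)}$, so that
$$1\le Ce^{\sigma U_\ell}\min(1,Z_x).$$
Raise this last inequality to the power $r/2$ and combine it with the other two. Summing over all integers $x$ gives
$$e^{-\xi^2/4}\prod_{b\in\pi}\frac{\rho(\psi_b)}\delta\le C^re^{3\sigma rU_\ell}\sum_{x\in\mathbb Z}e^{-x^2/5}\min(1,Z_x)^{r/2}\prod_{b\in\pi}\frac{\rho_x(\psi_b)}{\delta_x}.$$

**Step 2: summing over $\pi$.** The right side is a function of the fine variables times a function of the coarse variables. By (7.3) and (2.1), and because $2^\ell\ge r$,
$$\mathbb E\Bigl(e^{3\sigma rU_\ell}\prod_{j\in u,\ j\text{ fine}}e^{\alpha y_j^2/2}\Bigr)\le\tau^{|u|}C^r.$$
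Bound the product of the coarse weights in $u$ by the product of all the coarse weights. By (7.3), this costs at most $\tau^{2r}$ and replaces $\mathbb E$ by $\mathbb E_\tau$, under which every coarse variable has standard deviation $\tau$.

The expectation no longer depends on $\pi$. We can apply Lemma 3.2 to $\rho_x$ inside it, with $M'$ in place of $M$, to get
$$7^rr!\,T_r\le\frac{C^r}{\sqrt{r!}}\sum_{x\in\mathbb Z}e^{-x^2/5}\,\mathbb E_\tau\biggl[\Bigl(\frac{\min(1,Z_x)}{\delta_x}\Bigr)^{r/2}\biggr].\tag{7.4}$$

**Step 3: small values of $\delta_x$.** Let $R\ge1$, to be chosen, and put $s=R/r$. If $\delta_x\ge s$, then the quantity in square brackets is at most $(r/R)^{r/2}$.

Suppose instead that $\delta_x<s$. By Markov's inequality, $\rho_x([0,2\delta_x])\ge1/2$. Since $m([0,2\delta_x])\le C\delta_x$, we get
$$\frac{Z_x}{\delta_x}\le C\exp\Bigl(2\sigma s|x|+\sigma\max_{t_k\le2s}B'(t_k)\Bigr).$$
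Under $\mathbb E_\tau$, the process $B'$ has the law of $\tau$ times the conditional expectation of $W$ given the coarse variables. Jensen's inequality and the reflection principle give
$$\mathbb E_\tau\exp\Bigl(\frac{\sigma r}2\max_{t_k\le2s}B'(t_k)\Bigr)\le\mathbb E\exp\Bigl(\frac{\sigma\tau r}2\max_{t\le2s}W(t)\Bigr)\le2e^{\sigma^2\tau^2Rr/4}.$$
The expectation in (7.4) is therefore at most
$$(r/R)^{r/2}+C^r\exp\bigl(\sigma R|x|+\sigma^2\tau^2Rr/4\bigr).$$

Sum over $x$ and use $r^r\le e^rr!$. The result is
$$7^rr!\,T_r\le\bigl(C/\sqrt R\bigr)^r+\frac{C_R^{\,r}}{\sqrt{r!}},$$
where $C$ does not depend on $R$, and neither $C$ nor $C_R$ depends on $d$ or $r$. Choose $R\ge4C^2$. Both terms are then summable over $r$. ∎

### 7.4. The payoff without preintegration

*Proof of Theorem 5.1.* Choose $R_1$ so that $U_0\le R_0$ implies $|\xi|\le R_1$. Fix a smooth function $\chi$ with values in $[0,1]$ that equals $1$ on $[-R_1,R_1]$ and vanishes outside $[-R_1-1,R_1+1]$.

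Take a level $\ell$ with $d\ge2^{\ell+1}$, and let $U'$ be $U_0$ with that level omitted. Our test function is
$$T(x,\boldsymbol y)=\chi(x)\,1\{U'\le R_0\}\,e^{\mathrm i\omega A(x,\boldsymbol y)}.$$
We choose $\omega$ and $\ell$ in the first step.

**Step 1: the Fourier coefficients of $T$ are thinly spread.** Fix $x$ and the variables outside level $\ell$, in such a way that $T\ne0$. The path $W'$ that they generate is bounded by $R_0+R_1+1$. By (B1),
$$A=\int e^{\sigma W'}\mathrm dm+\sum_{j\in\mathcal L_\ell}H_j(y_j),\qquad H_j(y)=\int e^{\sigma W'}(e^{\sigma y\psi_j}-1)\,\mathrm dm.$$
By (B3), there are constants $c_1,C_1$, not depending on $\ell$, with
$$c_12^{-3\ell/2}\le H_j'(y)\le C_12^{-3\ell/2}\qquad\text{for }|y|\le2.$$
Set $\omega=2^{3\ell/2}/(4C_1)$. Let $\theta_j(v)=\omega H_j(\Phi^{-1}(v))$ and $E_j=e^{\mathrm i\theta_j}$, extended with period $1$.

Assume $n\ge11$, so that $s=\lfloor n/2\rfloor/n$ lies in $[0.45,0.5]$. The difference $\theta_j(v+s)-\theta_j(v)$ lies in $[c,1]$ for $v\in[0.1,0.4]$. It lies in $[-1,-c]$ for $v\in[0.65,0.9]$. These two ranges of angles give arcs of the unit circle that are a fixed distance apart. Hence
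$$\|E_j(\cdot+s)-\beta E_j\|_2\ge c\qquad\text{whenever }|\beta|=1.$$

Let $P_\kappa$ be the orthogonal projection of $L^2(0,1)$ onto the frequencies congruent to $\kappa$ modulo $n$. Shifting by $s$ multiplies $P_\kappa E_j$ by $\beta=e^{2\pi\mathrm i\kappa s}$. The last display then gives $2\|E_j-P_\kappa E_j\|_2\ge c$. So $\|P_\kappa E_j\|_2^2\le1-c_2$, for a constant $c_2\in(0,1)$ that does not depend on $\ell$.

Apply these projections in the $2^\ell$ coordinates of level $\ell$, in which $\tilde T$ is a product, and integrate over the other coordinates. Projecting in the other coordinates can only decrease the norm. So for every residue class $\boldsymbol\kappa$ modulo $n$,
$$\sum_{\boldsymbol k\equiv\boldsymbol\kappa}|\hat T(\boldsymbol k)|^2\le(1-c_2)^{2^\ell}\le n^{-10},\tag{7.5}$$
if we take the least $\ell$ with $2^\ell\ge(10/c_2)\log n$. This is allowed when $d\ge(40/c_2)\log n$. It makes $\omega$ of exact order $(\log n)^{3/2}$.

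**Step 2: $T$ is correlated with $f$.** Fix $\boldsymbol y$ and change variables from $x$ to $v=A(x,\boldsymbol y)$. This gives
$$\int\varphi\chi f e^{\mathrm i\omega A}\,\mathrm dx=\int_K^\infty h(v)\,w_{\boldsymbol y}(v)e^{\mathrm i\omega v}\,\mathrm dv,\qquad w_{\boldsymbol y}(A(x,\boldsymbol y))=\frac{\varphi(x)\chi(x)}{\partial A/\partial x}.$$
On the support of $\chi$, we have $\partial A/\partial x\ge ce^{-\sigma U_0}$. There $A$ and its first four derivatives in $x$ are at most $Ce^{\sigma U_0}$. So $w_{\boldsymbol y}$ is smooth and supported in a compact subset of $(0,Ce^{\sigma U_0}]$. It and its first three derivatives are bounded by $Ce^{CU_0}$.

For $\omega\ge1$, integrating by parts $q+1$ times shows that the integral equals
$$(\mathrm i/\omega)^qe^{\mathrm i\omega K}w_{\boldsymbol y}(K)+O\bigl(\omega^{-q-1}e^{CU_0}\bigr).$$
Now $w_{\boldsymbol y}(K)\ge0$ always, and $w_{\boldsymbol y}(K)\ge c$ on the event $U_0\le R_0$. That event has probability at least $1/2$ and implies $U'\le R_0$. Multiply by $1\{U'\le R_0\}$, take expectations and use (2.1). For large $n$, we obtain $|\mathbb E(fT)|\ge c\omega^{-q}$.

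The function $f$ is real, and $|\mathbb ET|\le n^{-5}$ by (7.5). So for large $n$,
$$\bigl|\mathbb E\bigl((f-\mu)\overline T\bigr)\bigr|\ge c\,\omega^{-q}.\tag{7.6}$$

**Step 3: averaging over $\boldsymbol z$.** Let $G$ be either $f-\mu$ or $T$. In both cases $\|G\|_2\le C$. Define
$$Q_G(\boldsymbol s)=\int\tilde G(\boldsymbol v+\boldsymbol s)\overline{\tilde T(\boldsymbol v)}\,\mathrm d\boldsymbol v=\sum_{\boldsymbol k}\hat G(\boldsymbol k)\overline{\hat T(\boldsymbol k)}e^{2\pi\mathrm i\boldsymbol k\cdot\boldsymbol s}.$$
For fixed $\boldsymbol z$,
$$\mathbb E_{\boldsymbol\Delta}\bigl(\hat\mu(G)\overline{\hat\mu(T)}\bigr)=\frac1n\mathbb E(G\overline T)+\frac1n\sum_{i=1}^{n-1}Q_G(i\boldsymbol z/n).\tag{7.7}$$

For random $\boldsymbol z$ and $1\le i<n$, the vector $i\boldsymbol z$ is uniform modulo $n$. Parseval's identity on that finite group, the Cauchy–Schwarz inequality and (7.5) give
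$$\mathbb E_{\boldsymbol z}|Q_G(i\boldsymbol z/n)|^2=\sum_{\boldsymbol\kappa}\Bigl|\sum_{\boldsymbol k\equiv\boldsymbol\kappa}\hat G(\boldsymbol k)\overline{\hat T(\boldsymbol k)}\Bigr|^2\le Cn^{-10}.$$
By Markov's inequality, the last term of (7.7) has modulus at most $n^{-3}$ for both choices of $G$, except on a set of $\boldsymbol z$ of probability at most $Cn^{-2}$. For large $n$, that probability is below $1/n$.

For every other $\boldsymbol z$, the Cauchy–Schwarz inequality, (7.6) and $|T|\le1$ give
$$V(f,\boldsymbol z)\ge\frac{\bigl|\mathbb E_{\boldsymbol\Delta}\bigl(\hat\mu(f-\mu)\overline{\hat\mu(T)}\bigr)\bigr|^2}{\mathbb E_{\boldsymbol\Delta}|\hat\mu(T)|^2}\ge\frac{(c\,\omega^{-q}n^{-1}-n^{-3})^2}{n^{-1}+n^{-3}}.$$
Since $\omega\le C(\log n)^{3/2}$, this is at least $c\,n^{-1}(\log n)^{-3q}$ for large $n$. ∎
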